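# Mather–Thurston theorems without compact supports for contact and piecewise linear manifolds

Claude

*Autonomous unpublished manuscript*

## Abstract

The Mather–Thurston theorem compares the homology of a discrete automorphism group with that of a space of sections built from Haefliger's classifying space. Nariman proved it for compactly supported contactomorphisms and PL homeomorphisms, and recorded the versions without support conditions as open.

We prove these versions for the interior of every compact PL manifold, and of every compact contact manifold with convex boundary. In particular, the discrete contactomorphism group of $\mathbb R^{2n+1}$ and the discrete PL homeomorphism group of $\mathbb R^m$ have the homology of the corresponding Haefliger spaces. The proof cuts families along infinitely many walls and identifies the resulting complex with a twisted Hochschild complex.

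**Keywords:** Mather–Thurston theorem, contactomorphisms, PL homeomorphisms, concordance, acyclic groups.

## 1. Introduction

Let $\mathrm{Aut}(M)$ be the automorphism group of a geometric structure on a manifold $M$, and let $\mathrm{Aut}(M)^\delta$ be the same group made discrete. The homotopy fibre $\overline B\mathrm{Aut}(M)$ of $B\mathrm{Aut}(M)^\delta\to B\mathrm{Aut}(M)$ classifies foliations of products $P\times M$ that are transverse to the fibres and have holonomy in $\mathrm{Aut}(M)$. Forgetting transversality gives a map
$$\Phi\colon \overline B\mathrm{Aut}(M)\longrightarrow \mathrm{Sect}(M).$$
The target is the space of sections of a fibration over $M$ whose fibre is Haefliger's space $\overline{B\Gamma}$.

For compactly supported diffeomorphisms, the Mather–Thurston theorem says that $\Phi$ is a homology isomorphism [Thu]. Segal [Seg] and McDuff [McD] removed the support condition for $\mathbb R^m$ and for interiors of compact manifolds. Nariman proved the compactly supported theorem for contactomorphisms and PL homeomorphisms. He notes that in both cases the statement for Euclidean space, and hence the theorem without supports, remains open [Nar, end of §1]. We settle this question in the generality of McDuff's smooth theorem.

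The argument rests on three choices:

1. Families are treated as sheaves and studied up to concordance.
2. The simplex category is replaced by a poset of cuts in an interval, following [And].
3. Each cut is repeated infinitely often along the end of the manifold.

### Main results

Contact structures are cooriented, and contactomorphisms preserve the coorientation. A *cylinder* is a product $\Sigma\times\mathbb R$, with $\Sigma$ closed, carrying either a translation-invariant contact structure or the product PL structure. A manifold has a *cylindrical end* if the complement of some relatively compact open set is identified with the half $\Sigma\times[0,\infty)$ of a cylinder. We allow $\Sigma$ to be disconnected.

**Theorem A (Cylindrical ends are acyclic).** *Consider the automorphisms of a contact or PL cylinder that are the identity near $\Sigma\times(-\infty,0]$. As a discrete group, they have the integral homology of a point.*

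**Theorem B (Mather–Thurston without supports).** *Let $M$ be a connected, noncompact contact or PL manifold with a cylindrical end. Then $\Phi\colon\overline B\mathrm{Aut}(M)\to\mathrm{Sect}(M)$ is an isomorphism on integral homology.*

Theorem B applies to interiors of compact PL manifolds and of compact contact manifolds with convex boundary (Observation 2.2). It also covers $\mathbb R^{2n+1}$, 1-jet spaces of closed manifolds, and punctured closed contact manifolds.

**Theorem C (The local statement).** *The natural maps*
$$B\mathrm{Cont}(\mathbb R^{2n+1})^\delta\to B\Gamma^{\mathrm{ct}}_{2n+1},\qquad B\mathrm{PL}(\mathbb R^m)^\delta\to B\Gamma^{\mathrm{PL}}_m$$
*are isomorphisms on integral homology.*

**Corollary D.** *Let $M^{2n+1}$ be a contact manifold as in Theorem B, homotopy equivalent to a complex of dimension $e$. Then $B\mathrm{Cont}(M)^\delta\to B\mathrm{Cont}(M)$ is a homology isomorphism in degrees at most $2n+2-e$, and is surjective in the next degree. In particular, $\mathrm{Cont}(\mathbb R^{2n+1})^\delta$ has the homology of $BU(n)$ through degree $2n+2$.*

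*Why infinitely many walls?* Cutting along one wall leaves a noncompact piece, which is no simpler than the end we began with. Cutting along a sequence of walls leaves only compact pieces. The price is that homology does not commute with infinite products, so all pieces must be handled at once.

*Why convex boundary?* Convexity lets us compress any shell $\Sigma\times I$ into a thinner one. The homology of an infinite product of shells is then independent of their widths.

### Related work

The compactly supported theorem of Nariman [Nar] is an input to Theorems B and C, but not to Theorem A.

For diffeomorphisms, Theorem A is due to Segal [Seg]. Sequences of walls and an infinite repetition argument, which goes back to Mather [Mat], are already present there. Related sequences appear in [FMN]. In contact geometry there is no evident action of the reparametrization group of the line on a cylinder. We use only isotopy extension and the lifts of individual flows, and we package the repetition in a Hopf algebra. Those lifts are a standard tool in Giroux's theory of convex hypersurfaces [Gir].

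Two ideas come from Andrade's thesis [And], which credits its interval category to Araújo and Boavida de Brito. One is that a poset of cuts in an interval computes the same homotopy colimits as $\Delta^{\mathrm{op}}$. The other is to compare cut and uncut families up to concordance, letting the parameter vary across the cutting region. Our staircases are a version of Thurston's fragmentation homotopy, as presented in [Nar].

### Outline

Section 2 sets up the sheaves. Section 3 shows that families can be cut along walls. Section 4 proves Theorem A, and Section 5 proves the remaining results. The appendix contains two algebraic facts.

## 2. Sheaves of foliated products

Parameter manifolds and families are smooth in the contact case and PL in the PL case.

### 2.1 A primer on concordance

For a sheaf of sets $\mathcal X$ on parameter manifolds, let $|\mathcal X|$ be the realization of $[k]\mapsto\mathcal X(\mathbb A^k)$, where $\mathbb A^k$ is the affine $k$-simplex. We write $H_*(\mathcal X)$ for its homology.

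We use the following facts from [MW, §2.4] and [BBEP]. The latter notes that the theory applies equally to PL manifolds.

- **(C1)** The functor $|-|$ preserves finite products and homotopy colimits of sheaves. A map $\mathcal X\times\mathbb R\to\mathcal Y$ induces a homotopy.
- **(C2)** Suppose $\mathcal X(\mathrm{pt})$ is a point. Then $|\mathcal X|$ is connected. The group $\pi_d|\mathcal X|$ consists of the elements of $\mathcal X(\mathbb R^d)$ that are trivial outside a compact set, modulo concordances that are trivial outside a compact subset of $\mathbb R^d$.

Given subsheaves $\mathcal X_\lambda\subset\mathcal X$, their *union* consists of the sections lying locally in some $\mathcal X_\lambda$. It is the homotopy colimit of the intersections $\bigcap_{\lambda\in T}\mathcal X_\lambda$ over finite nonempty sets $T$. Indeed, before sheafifying, the fibre over a section is the simplex spanned by the indices containing it.

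### 2.2 Two geometric inputs

**Lemma 2.1 (Moving levels).** *Let $I,I'$ be compact intervals, and let $J\supset I'$ be an open interval. A cylinder has automorphisms $\varphi$ and $\varphi'$, each isotopic to the identity with compact support, such that:*

1. *$\varphi$ is the identity near $\Sigma\times I'$ and maps $\Sigma\times I$ into $\Sigma\times J$;*
2. *$\varphi'$ is translation by $1$ near $\Sigma\times I$.*

*Proof.* In the PL case, take the product of $\mathrm{id}_\Sigma$ with an isotopy of $\mathbb R$.

In the contact case, let $\alpha$ be a contact form, put $\xi=\ker\alpha$, and let $w=\alpha(\partial_t)$. For a function $f(t)$, let $X_f$ be the contact vector field with $\alpha(X_f)=fw$. Write $X_f=f\partial_t+Y$ with $Y\in\xi$. Since $\partial_t$ is a contact field, the condition $(L_{X_f}\alpha)|_\xi=0$ reads
$$(\iota_Yd\alpha)|_\xi=-wf'\,dt|_\xi .$$
Where $wf'=0$, this forces $Y=0$. Elsewhere, evaluating on $Y$ gives $dt(Y)=0$. Thus the flow of $X_f$ covers the flow of $f\partial_t$ on $\mathbb R$, and $X_f=f\partial_t$ wherever $f$ is locally constant.

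For (1), take $f$ compactly supported, vanishing near $I'$, and with a flow that carries $I$ into $J$. For (2), take $f$ compactly supported and equal to $1$ near $I+[0,1]$. ∎

**Observation 2.2.** A convex boundary is one admitting a transverse contact vector field. It therefore has a collar $\Sigma\times(-1,0]$ with an invariant contact structure. Choose $f$ positive on $(-1,0)$ with $f(0)=0$. The flow of $X_f$ exhibits a cylindrical end of the interior. In the PL case, any collar gives a cylindrical end.

**Lemma 2.3 (Isotopy extension).** *Let $P$ be a compact cube and $Q\subset P$ a subpolyhedron. Let $h_{u,s}$, for $(u,s)\in[0,1]\times P$, be a family of automorphisms that is the identity when $u=0$ or $s\in Q$. Let $Z$ be compact, and suppose all the sets $h_{u,s}(Z)$ lie in an open set $V$.*

*Then there is a family $\tilde h_{u,s}$, compactly supported in $V$, that agrees with $h_{u,s}$ near $Z$ and is the identity when $u=0$ or $s\in Q$.*

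*Proof.* In the contact case, multiply the Hamiltonians of the isotopies $u\mapsto h_{u,s}$ by a fixed cutoff function and integrate. The cutoff is compactly supported in $V$ and equals $1$ near all the sets $h_{u,s}(Z)$. The PL case is the parametrized isotopy extension theorem [Hud], applied to a compact codimension zero neighbourhood of $Z$. ∎

### 2.3 Foliated products and walls

**Definition 2.4.** Let $\mathrm{Fol}(W)(P)$ be the set of foliations of $P\times W$ that are given, locally over $P$, by the level sets of $(s,x)\mapsto g_s(x)$ for a family $g$ of automorphisms of $W$.

The family $g$ is unique up to postcomposition with a locally constant family. So $\mathrm{Fol}(W)$ is the quotient of the sheaf of automorphisms by the free action of the discrete group, and $|\mathrm{Fol}(W)|\simeq\overline B\mathrm{Aut}(W)$.

A foliation is *horizontal* where $g_s(x)$ is locally independent of $s$, and *trivial* if it is horizontal everywhere. We use two subsheaves:

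- $\mathrm{Fol}_c(W)$ consists of the foliations that, locally over $P$, are horizontal outside a compact subset of $W$.
- $\mathrm{Fol}^+\subset\mathrm{Fol}(\Sigma\times\mathbb R)$ consists of those that are horizontal near $P\times\Sigma\times(-\infty,0]$.

From now on, $\mathcal X$ denotes either $\mathrm{Fol}^+$ or $\mathrm{Fol}(M)$, for $M$ as in Theorem B. We write $W$ for the underlying manifold.

**Definition 2.5.** A *wall set* is a nonempty set $S\subset(0,\infty)$ that is closed and discrete in $\mathbb R$. Let $\mathcal X_S\subset\mathcal X$ consist of the foliations that are horizontal near $P\times\Sigma\times S$. Let $\mathcal X^{\mathrm{fin}}$ be the union of the $\mathcal X_S$ over finite wall sets, and $\mathcal X^{\mathrm{inf}}$ their union over infinite wall sets.

**Observation 2.6.** We have $\mathcal X_S\cap\mathcal X_{S'}=\mathcal X_{S\cup S'}$, and shrinking $S$ enlarges $\mathcal X_S$.

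An element of $\mathcal X_S$ is locally given by automorphisms that are the identity near the walls. These preserve each complementary region. Hence $\mathcal X_S$ is the product, over these regions, of the sheaves of foliated products that are horizontal near the frontier.

## 3. Cutting families along walls

We show that every family can be deformed so that, locally in the parameter, it is horizontal near infinitely many walls. For a $d$-dimensional family we use $d+1$ sequences of walls.

**Lemma 3.1.** *Let $\mathcal A$ be $\mathcal X^{\mathrm{fin}}$ or $\mathcal X^{\mathrm{inf}}$. Let $\mathcal F\in\mathcal X(\mathbb R^d)$, and let $P\subset\mathbb R^d$ be a compact cube. Suppose that:*

- *$\mathcal F$ lies in $\mathcal A$ near a compact set $B\subset P$;*
- *$\mathcal F$ is trivial over the points at sup-distance less than $2$ from a subpolyhedron $Q\subset P$.*

*Then, over $\operatorname{int}P$, there is a concordance from $\mathcal F$ to an element of $\mathcal A$. It lies in $\mathcal A$ near $B$ and is trivial over $\operatorname{int}Q$.*

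*Proof.* **Staircases.** Choose disjoint closed arcs $A_0,\dots,A_d\subset\mathbb R/\mathbb Z$. For each $i$, choose a homotopy $r_i^u\colon\mathbb R\to\mathbb R$ that starts at the identity and moves points by at most $1$. We require $r_i^1$ to be locally constant outside the preimage of $A_i$.

Let $\rho_i^u\colon\mathbb R^d\to\mathbb R^d$ apply $r_i^u$ to each coordinate. Then $\rho_i^1$ is locally constant on the open set
$$O_i=\{s:\text{no coordinate of } s \text{ lies over } A_i\}.$$
Since $d$ coordinates meet at most $d$ arcs, the sets $O_0,\dots,O_d$ cover $\mathbb R^d$.

As $\mathbb R^d$ is simply connected, $\mathcal F$ is given by a single family $g$, which we normalize by $g_0=\mathrm{id}$. Put
$$h^i_{u,s}=g_s^{-1}\,g_{\rho_i^u(s)} .$$
This is the identity when $u=0$ or $s\in Q$.

**Choice of walls.** Cover $B$ by finitely many open sets $U_l$ over which $\mathcal F$ lies in $\mathcal X_{S_l}$. Here $S_l$ is finite or infinite according to $\mathcal A$. Write $i(k)\in\{0,\dots,d\}$ for the residue of $k$ modulo $d+1$.

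We choose $0<a_0<t_0<b_0<a_1<t_1<\cdots$, tending to infinity, such that
$$h^{i(k)}_{u,s}(\Sigma\times\{t_k\})\subset\Sigma\times(a_k,b_k)\qquad\text{for all }(u,s)\in[0,1]\times P .$$
Suppose $a_k$ is given. By compactness, the points that some $h^{i(k)}_{u,s}$ sends outside $\Sigma\times(a_k,\infty)$ all lie below a fixed level. Choose $t_k$ above that level, and then $b_k$ above all the images of $\Sigma\times\{t_k\}$.

We are free to take each $a_k$ as large as we like. We therefore arrange that
$$S_l'=S_l\setminus\bigcup_k[a_k,b_k]$$
is nonempty for each $l$, and is infinite whenever $S_l$ is.

**The concordance.** Lemma 2.3 gives families $\tilde h^k_{u,s}$, compactly supported in $\Sigma\times(a_k,b_k)$, that agree with $h^{i(k)}_{u,s}$ near $\Sigma\times\{t_k\}$. Their supports are disjoint and locally finite, so
$$G_{u,s}=g_s\circ\prod_k\tilde h^k_{u,s}$$
is a family of automorphisms. It equals $g_s$ when $u=0$ or $s\in Q$. After reparametrizing $u$, it defines a concordance from $\mathcal F$ that is trivial over $\operatorname{int}Q$.

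Near $\Sigma\times S_l'$ we have $G_{u,s}=g_s$. So the concordance lies in $\mathcal X_{S_l'}\subset\mathcal A$ over $U_l$.

Near $\Sigma\times\{t_k\}$ we have $G_{1,s}=g_{\rho^1_{i(k)}(s)}$. Over $O_i$, the final foliation is therefore horizontal near all the walls $t_k$ with $i(k)=i$. It lies in $\mathcal X^{\mathrm{inf}}\subset\mathcal A$. ∎

**Proposition 3.2.** *The inclusions of $\mathcal X^{\mathrm{fin}}$ and $\mathcal X^{\mathrm{inf}}$ into $\mathcal X$ induce weak equivalences.*

*Proof.* Let $\mathcal A$ be either subsheaf. We use (C2).

For surjectivity on $\pi_d$, let $\mathcal F\in\mathcal X(\mathbb R^d)$ be trivial outside a compact set. Apply Lemma 3.1 with $P$ large, $Q$ a collar of $\partial P$, and $B$ empty. Extend the resulting concordance trivially outside $P$.

For injectivity, let $\mathcal F\in\mathcal X(\mathbb R^d\times\mathbb R)$ be a concordance between $\mathcal F_0,\mathcal F_1\in\mathcal A(\mathbb R^d)$, constant for $s_{d+1}\le0$ and for $s_{d+1}\ge1$. Apply the lemma in dimension $d+1$ with the following data:

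- $P$ is a large cube;
- $Q$ is a collar of the faces in the first $d$ directions;
- $B$ is the union of the slices $s_{d+1}=-1$ and $s_{d+1}=2$.

Restrict the resulting deformation to $s_{d+1}=-1$, to $u=1$, and to $s_{d+1}=2$. These are three concordances in $\mathcal A$, each trivial outside a compact subset of $\mathbb R^d$. Together they join $\mathcal F_0$ to $\mathcal F_1$. ∎

## 4. The homology of an end

Throughout this section, homology has coefficients in a field $\Bbbk$. The proof of Theorem A has three steps.

- **Step 1.** The homology of an infinite product of shells is a Hopf algebra $H$ with a shift endomorphism $\sigma$.
- **Step 2.** Partial sums show that the Hochschild homology of $H$, twisted by $\sigma$, is trivial.
- **Step 3.** Cutting the end along periodic walls produces exactly this Hochschild complex.

### 4.1 A Hopf algebra of shells

For a sequence $J=(J_0,J_1,\dots)$ of nonempty open intervals, consider the product of sheaves
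$$\mathcal P(J)=\prod_{j\ge0}\mathrm{Fol}_c(\Sigma\times J_j).$$
Write $\mathcal P$ when every $J_j$ is $\mathbb R$, and put $H=H_*(\mathcal P)$.

**Lemma 4.1.** *The inclusion $\mathcal P(J)\to\mathcal P$ is a homology isomorphism. Translating every factor by $1$ acts as the identity on $H$.*

*Proof.* For a sequence $I$ of compact intervals, let $\mathcal P[I]$ consist of the sequences whose $j$th term is horizontal outside $\Sigma\times I_j$. The sheaf $\mathcal P(J)$ is the filtered union of the $\mathcal P[I]$ with $I_j\subset J_j$ for all $j$. Its homology is therefore the corresponding colimit.

Take compact intervals $I_j'\subset J_j$ and $I_j\supset I'_j$. Apply Lemma 2.1(1) in each factor. This gives a map $\mathcal P[I]\to\mathcal P(J)$ with two properties. It is concordant in $\mathcal P$ to the inclusion, and it restricts to the inclusion on $\mathcal P[I']$. The first property gives surjectivity on homology, and the second gives injectivity.

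By Lemma 2.1(2), translation is concordant to the inclusion on each $\mathcal P[I]$. ∎

We identify each $H_*(\mathcal P(J))$ with $H$ by this lemma.

**Construction 4.2.** Write $J<J'$ if $J_j$ lies to the left of $J_j'$ for every $j$. Superposing foliations with disjoint supports gives a map $\mathcal P(J)\times\mathcal P(J')\to\mathcal P$, and hence a product $H\otimes H\to H$.

This product does not change when the intervals are shrunk or enlarged. Every pair of intervals is contained in one of the form $((-\infty,c),(c,\infty))$. Any two pairs of that form, for $c\le c'$, both contain $((-\infty,c),(c',\infty))$. So the product is independent of $J$ and $J'$.

The product is associative, as one sees using triples of intervals, and the trivial foliation is a unit. With the coproduct induced by the diagonal, $H$ is a connected, graded, cocommutative Hopf algebra. We write $\chi$ for its antipode and $*$ for convolution of linear maps $H\to H$.

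The shift
$$(\mathcal F_0,\mathcal F_1,\dots)\longmapsto(\mathrm{trivial},\mathcal F_0,\mathcal F_1,\dots)$$
induces a Hopf algebra endomorphism $\sigma$ of $H$.

### 4.2 Partial sums

**Lemma 4.3.** *There is a coalgebra map $\kappa\colon H\to H$ with $\kappa=(\sigma\kappa)*\mathrm{id}$ and $\kappa\sigma=\sigma\kappa$.*

*Proof.* Let $K_j=(j,j+1)$. Define $\kappa_K\colon\mathcal P(K)\to\mathcal P$ by letting its $j$th term be the superposition of $\mathcal F_0,\dots,\mathcal F_j$. Let $\kappa$ be the induced map on $H$.

The $j$th term of $\sigma\kappa_K(\mathcal F)$ is the superposition of $\mathcal F_0,\dots,\mathcal F_{j-1}$, which lies to the left of $K_j$. Superposing it with $\mathcal F_j$ recovers the $j$th term of $\kappa_K(\mathcal F)$. This proves the first identity.

Now let $K'_j=(j-1,j)$, and define $\kappa_{K'}$ in the same way. The shift maps $\mathcal P(K)$ into $\mathcal P(K')$, and $\kappa_{K'}\sigma=\sigma\kappa_K$ holds exactly. The maps $\kappa_{K'}$ and $\kappa_K$ are conjugate by a translation. By Lemma 4.1, both induce $\kappa$. ∎

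Let $H_\sigma$ denote $H$ with the bimodule structure $a\cdot m\cdot b=\sigma(a)\,m\,b$.

**Proposition 4.4.** *The Hochschild homology $HH_*(H;H_\sigma)$ is $\Bbbk$, concentrated in bidegree $(0,0)$.*

*Proof.* By Lemma A.2, this Hochschild homology is $\mathrm{Tor}^H_*(H^{\mathrm{ad}},\Bbbk)$. Here $H^{\mathrm{ad}}$ is $H$ with the right action
$$m\triangleleft a=\sum\pm\,\chi\sigma(a')\,m\,a''.$$
The orbit map $a\mapsto1\triangleleft a$ is $\psi=(\chi\sigma)*\mathrm{id}$. It is a map of right modules $H\to H^{\mathrm{ad}}$. It suffices to show that $\psi$ is bijective, for then $H^{\mathrm{ad}}$ is free of rank one.

Both $\kappa$ and $\sigma\kappa$ are coalgebra maps, so Lemma 4.3 gives
$$\psi\kappa=(\chi\sigma\kappa)*\kappa=(\chi\sigma\kappa)*(\sigma\kappa)*\mathrm{id}=\mathrm{id}.$$
Thus $\psi$ is surjective.

Since $H$ is cocommutative, $\psi$ is a coalgebra map. A nonzero element $x$ of least degree in its kernel must therefore be primitive, of positive degree. For such an element,
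$$\psi(x)=x-\sigma x\qquad\text{and}\qquad \kappa x=\sigma\kappa x+x.$$
Hence $x=\kappa x-\kappa\sigma x=\kappa\psi(x)=0$, a contradiction. ∎

### 4.3 From cuts to the Hochschild complex

**Theorem 4.5.** *The space $|\mathrm{Fol}^+|$ is acyclic.*

*Proof.* Put $\mathcal X=\mathrm{Fol}^+$, and let $z$ be a homology class of positive degree. By Proposition 3.2, $z$ comes from a finite union $\mathcal X_{S_0}\cup\dots\cup\mathcal X_{S_r}$, with each $S_i$ infinite.

Passing to infinite subsets of the $S_i$ only enlarges this union. We may therefore assume that $S_i=\{t_{j,i}\}_{j\ge0}$, where
$$t_{0,0}<\dots<t_{0,r}<t_{1,0}<\dots<t_{1,r}<t_{2,0}<\cdots .$$

Choose disjoint open intervals $N_0<N_1<\cdots$ in $(0,\infty)$, with $t_{j,i}\in N_j$. Fix points $c_0<\dots<c_r$ in $(0,1)$. Choose increasing homeomorphisms $\theta_j\colon(0,1)\to N_j$ with $\theta_j(c_i)=t_{j,i}$.

A finite nonempty set $T\subset(0,1)$ determines the wall set $S(T)=\bigcup_j\theta_j(T)$. The class $z$ comes from
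$$\mathcal Y=\bigcup_{\lambda\in(0,1)}\mathcal X_{S(\{\lambda\})}\simeq\operatorname*{hocolim}_T\ \mathcal X_{S(T)} .$$
We show that $\mathcal Y$ is $\Bbbk$-acyclic.

Let $T=\{\lambda_0<\dots<\lambda_p\}$. By Observation 2.6,
$$\mathcal X_{S(T)}=\mathcal P(J^0)\times\mathcal P(J^1)\times\dots\times\mathcal P(J^p),$$
where
$$J^0_j=(\theta_{j-1}(\lambda_p),\theta_j(\lambda_0)),\qquad J^i_j=(\theta_j(\lambda_{i-1}),\theta_j(\lambda_i))\quad(1\le i\le p).$$
For $j=0$ we read $\theta_{-1}(\lambda_p)$ as $0$. The homology of this product is $H\otimes H^{\otimes p}$.

Deleting $\lambda_i$, for $i<p$, merges $J^i_j$ with $J_j^{i+1}$. On homology it multiplies the corresponding adjacent factors.

Deleting $\lambda_p$ merges $J^p_{j-1}$ with $J^0_j$, which lies to its right. On homology it is therefore
$$m\otimes a_1\otimes\dots\otimes a_p\longmapsto\pm\,\sigma(a_p)m\otimes a_1\otimes\dots\otimes a_{p-1}.$$

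These are the face maps of the Hochschild simplicial object $C_p=H_\sigma\otimes H^{\otimes p}$. So the spectral sequence of the homotopy colimit has
$$E^1_p=\bigoplus_{\lambda_0<\dots<\lambda_p}C_p .$$
By Lemma A.1, its second page is $HH_*(H;H_\sigma)$, which is $\Bbbk$ by Proposition 4.4.

Hence $z=0$. This holds over every field, so $|\mathrm{Fol}^+|$ is integrally acyclic. ∎

*Proof of Theorem A.* Let $\mathcal G$ be the sheaf of automorphisms that are the identity near $\Sigma\times(-\infty,0]$, and let $\tau_a$ be translation by $a$.

The conjugate $\tau_ag\tau_{-a}$ is the identity on $\Sigma\times(-\infty,a]$. Let $a$ run from $0$ to $\infty$ in finite time. On each compact subset of the cylinder, the conjugate becomes the identity before the end of that time. This is a concordance from the identity map of $\mathcal G$ to the constant map.

Thus $|\mathcal G|$ is contractible, and $B\mathcal G^\delta\simeq|\mathrm{Fol}^+|$. Now apply Theorem 4.5. ∎

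## 5. Comparison with formal solutions

Let $m=\dim M$, and let $\Gamma$ be the groupoid of germs of automorphisms of $\mathbb R^m$. The normal bundle gives a fibration $B\Gamma\to BL$ with fibre $\overline{B\Gamma}$. Here $L=U(n)$ in the contact case, and $L$ is the structure group of PL microbundles in the PL case.

Pull this fibration back along the tangent classifier of $M$, and let $\mathrm{Sect}(M)$ be the space of sections. The structure on $M$ itself gives a base section. A foliated product is a Haefliger structure whose normal bundle is the vertical tangent bundle, and this defines $\Phi$. The map $\Phi$ is compatible with restriction and carries horizontal regions to the base section.

We use the following results.

**Theorem 5.1 (Nariman [Nar, §§1.1–1.2]).** *In both geometries $\overline{B\Gamma}$ is at least $(m-1)$-connected, and in the contact case it is $(2n+2)$-connected. For a contact or PL manifold $U$ admitting a complete geodesic metric with uniformly convex small balls, the map*
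$$\Phi\colon|\mathrm{Fol}_c(U)|\to\mathrm{Sect}_c(U)$$
*is a homology isomorphism.*

The metric condition holds for the interiors of compact manifolds to which we apply it. For a finite wall set $T$, let $\mathrm{Sect}_T(M)$ be the space of sections equal to the base section near $\Sigma\times T$.

**Lemma 5.2.** *The map $\operatorname{hocolim}_T\mathrm{Sect}_T(M)\to\mathrm{Sect}(M)$ is a weak equivalence.*

*Proof.* The space $\mathrm{Sect}_T(M)$ is the homotopy fibre of the restriction
$$\mathrm{Sect}(M)\to\prod_{t\in T}\mathrm{Sect}(\Sigma\times\{t\}).$$
Each factor on the right is connected, since $\dim\Sigma=m-1$ and $\overline{B\Gamma}$ is $(m-1)$-connected.

Fix a section over $M$. Let $Z_t$ be the space of paths from its restriction to $\Sigma\times\{t\}$ to the base section. Each $Z_t$ is nonempty. The homotopy fibre of our map over the fixed section is
$$\operatorname*{hocolim}_T\prod_{t\in T}Z_t .$$
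This is the join of the spaces $Z_t$ over all $t\in(0,\infty)$. An infinite join of nonempty spaces is weakly contractible. ∎

*Proof of Theorem B.* By Proposition 3.2 and Lemma 5.2, it suffices to show that
$$|\mathrm{Fol}(M)_T|\to\mathrm{Sect}_T(M)$$
is a homology isomorphism for each finite wall set $T$.

Let $t=\max T$. Let $U$ be the part of $M$ below level $t$, with the walls removed. The map is the product of $|\mathrm{Fol}_c(U)|\to\mathrm{Sect}_c(U)$ and the corresponding map for $\Sigma\times[t,\infty)$ relative to its boundary.

The first factor is a homology isomorphism by Theorem 5.1, applied to each component of $U$. The source of the second factor is acyclic by Theorem 4.5. Its target is contractible, because $\Sigma\times[t,\infty)$ deformation retracts to its boundary. The Künneth theorem finishes the proof. ∎

*Proof of Theorem C.* Euclidean space has a cylindrical end. In the contact case it is given by the dilations $(x,y,z)\mapsto(\lambda x,\lambda y,\lambda^2z)$.

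The universal flat $\mathbb R^m$-bundle carries a Haefliger structure whose normal bundle is the vertical tangent bundle. This gives a map of fibre sequences
$$\begin{array}{ccccc}
\overline B\mathrm{Aut}(\mathbb R^m)&\to&B\mathrm{Aut}(\mathbb R^m)^\delta&\to&B\mathrm{Aut}(\mathbb R^m)\\
\downarrow&&\downarrow&&\downarrow\\
\overline{B\Gamma}&\to&B\Gamma&\to&BL .
\end{array}$$
The left map is $\Phi$ followed by the equivalence $\mathrm{Sect}(\mathbb R^m)\simeq\overline{B\Gamma}$. It is a homology isomorphism by Theorem B.

The right map is a weak equivalence. In the PL case this is the theorem of Kuiper and Lashof [KL]. In the contact case, Heisenberg translations reduce us to the stabilizer of the origin. Conjugation by dilations retracts this stabilizer onto the positive conformal symplectic group, which is homotopy equivalent to $U(n)$.

The Serre spectral sequence now shows that the middle map is a homology isomorphism. ∎

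*Proof of Corollary D.* By Theorem 5.1 and obstruction theory, $\mathrm{Sect}(M)$ is $(2n+2-e)$-connected. By Theorem B, the reduced homology of $\overline B\mathrm{Cont}(M)$ vanishes through that degree. The claim follows from the Serre spectral sequence. ∎

## 6. Future outlook

Our results do not cover arbitrary open manifolds, nor contact ends that fail to be cylindrical. Proposition 3.2 adapts to any compact exhaustion, but Lemma 4.1 has no counterpart when the shells are unrelated to one another.

Lemma 2.1 also fails for geometries that preserve a volume, and there the conclusion can be false. The group of area-preserving diffeomorphisms of an open disc of finite area is not perfect [CGHS]. It would be interesting to know whether the analogue of Theorem C holds for the standard symplectic $\mathbb R^{2n}$.

## Appendix A. Auxiliary background

The first lemma is the version for point cuts of the comparison between intervals and $\Delta^{\mathrm{op}}$ in [And, Chapter 2].

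**Lemma A.1.** *Let $C_\bullet$ be a simplicial vector space. Consider the complex*
$$\bigoplus_{0<\lambda_0<\dots<\lambda_p<1}C_p,$$
*whose $i$th face deletes $\lambda_i$ and applies $d_i$. It is quasi-isomorphic to the complex of $C_\bullet$.*

*Proof.* Let $\gamma$ send a finite nonempty subset of $(0,1)$ to its ordered set in $\Delta$. The displayed complex computes the homotopy colimit of $C_\bullet\circ\gamma^{\mathrm{op}}$. It suffices to show that each comma category $\gamma/[q]$ is weakly contractible.

Order $(0,1)\times[q]$ by declaring $(\lambda,a)<(\lambda',a')$ when $\lambda<\lambda'$ and $a\le a'$. Then $\gamma/[q]$ is the poset of finite nonempty chains in this order. Every finite subset has an upper bound of the form $(\lambda,q)$. So the order is directed, and its nerve is contractible. ∎

**Lemma A.2** (see [CE, Chapter X]). *Let $H$ be a connected, graded, cocommutative Hopf algebra, and let $N$ be an $H$-bimodule. Then*
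$$HH_*(H;N)\cong\mathrm{Tor}^H_*(N^{\mathrm{ad}},\Bbbk),$$
*where $N^{\mathrm{ad}}$ has the right action $n\triangleleft a=\sum\pm\,\chi(a')\cdot n\cdot a''$.*

*Proof.* The adjoint action comes from an algebra map $H\to H\otimes H^{\mathrm{op}}$. This map makes the target a free $H$-module, and induction along it carries the trivial module $\Bbbk$ to the bimodule $H$. The claim follows by change of rings. ∎
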